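\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}

\title{Hard braids have easy proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trivial braid is hard if Reidemeister moves cannot undo it without adding crossings. Vernitski showed that hard braids exist on four strands and not on three. His strongest theorem gives, for each $m$, a trivial braid with $4m$ strands and $16m^2$ crossings that can be untangled monotonically by moves on $2m+1$ strands, while moves on $2m$ strands can only commute its crossings.

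We give a short proof of this theorem at full strength. Read cyclically, the braid consists of two ribbons of $2m$ parallel strands which cross four times. Its rigidity then follows from linking numbers and the fact that $\sigma_1^2$ and $\sigma_2^2$ do not commute.

We also prove the three-strand theorem in half a page, without cyclic permutations.
\end{abstract}

\section{Introduction}

Why can a trivial braid resist every local simplification? Vernitski \cite{V} recently found braids that do, and this article gives a simpler explanation of his examples.

We work in the braid group
\[
B_n=\bigl\langle\sigma_1,\dots,\sigma_{n-1}\bigm|
\sigma_i\sigma_j=\sigma_j\sigma_i\ (|i-j|\ge2),\quad
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j\ (|i-j|=1)\bigr\rangle .
\]
A word $w$ in the letters $\sigma_i^{\pm1}$ has length $|w|$, and is \emph{trivial} when its value in $B_n$ is $1$. Subwords always consist of consecutive letters.

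\begin{definition}[\cite{V}]
There are three kinds of \emph{elementary move}, with all exponents equal to $\pm1$:
\begin{enumerate}
\item a \emph{deletion} erases a subword $\sigma_i^{e}\sigma_i^{-e}$;
\item a \emph{commutation} is $\sigma_i^{e}\sigma_j^{f}\to\sigma_j^{f}\sigma_i^{e}$, where $|i-j|\ge2$;
\item a \emph{braid move} is $\sigma_i^{e}\sigma_j^{f}\sigma_i^{h}\to\sigma_j^{h}\sigma_i^{f}\sigma_j^{e}$, where $|i-j|=1$ and $f\in\{e,h\}$.
\end{enumerate}
A trivial word is \emph{hard} if no sequence of elementary moves, cyclic permutations and inversions $w\mapsto w^{-1}$ leads from it to the empty word. We write $u\equiv v$ when $u$ and $v$ differ by commutations.
\end{definition}

\paragraph{Monotone simplification.}
In a Coxeter group, the defining relations reduce every trivial word without lengthening it \cite{Tits}. For diagrams of the unknot the corresponding statement fails \cite{Goeritz}. An earlier difference between three and four strands was found by Dehornoy \cite{Deh}. Every nonempty trivial word in $B_3$ has a subword $\sigma_i^{e}u\sigma_j^{-e}$ equal to $u$ as a braid, and this is false in $B_4$.

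\paragraph{Counting crossings.}
A familiar way to bound the length of a braid from below is to delete strands. Keeping two strands gives the linking numbers, and Alekseev and Mamedov \cite{AM} derive conditions for minimality from larger subdiagrams. The rigidity proof in \cite[\S6]{V} uses subdiagrams on two, three and four strands. It rests on eight lemmas, concerning itineraries, convex sets of crossings in a bi-infinite word and geodesics in $B_3$, and on an averaging argument.

\paragraph{Our contributions.}
The examples and all three theorems below are Vernitski's, apart from a small strengthening in Theorem~\ref{thm:three}. Our contribution lies in the proofs, which assume no result of \cite{V}.
\begin{enumerate}
\item \emph{A short proof of rigidity.} The main result is Theorem~\ref{thm:bands} (Section~\ref{sec:bands}). As in \cite{V}, we first count the crossings of each pair of strands and then determine their order. We also keep the observation that two crossings of opposite signs on one pair bring in a whole band. The new ingredient is the description of the braid as two ribbons, which leaves one lemma in place of eight. The geodesics and the averaging give way to the remark that two strands cannot meet while a third stays between them.
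\item \emph{One computation for all the untanglings.} Four substitutions prove that the four-strand examples are trivial (Section~\ref{sec:family}). Performed one strand at a time, they also untangle the band braids. The individual moves are those of \cite[\S6.3]{V}; here they come from a single identity.
\item \emph{Three strands without van Kampen diagrams.} In Section~\ref{sec:three} we find a half twist in the word and push it along until it cancels a letter.
\end{enumerate}

\section{Hard braids on four strands}\label{sec:family}

This section recalls the basic examples and sets up the computation needed later. Let $2\le j\le n-2$ and $(a,b,c)=(\sigma_{j-1},\sigma_j,\sigma_{j+1})$. For $\varepsilon=\pm1$ and integers $p,q$, set
\[
Y=a^{\varepsilon}c^{-\varepsilon}b^qc^{\varepsilon}a^{-\varepsilon},\qquad
w_\varepsilon(p,q)=b^{-p}\,Y\,b^p\,Y^{-1}.
\]

\begin{theorem}\label{thm:hard}
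If $|p|,|q|\ge2$, then $w_\varepsilon(p,q)$ is a hard trivial word of length $2|p|+2|q|+8$. So for $n\ge4$ there are hard words in $B_n$ of each even length at least $16$.
\end{theorem}

\begin{proof}
\emph{Triviality.} For every integer $k$, the braid relations give
\begin{equation}\label{eq:rules}
a^{-1}b^ka=b\,a^kb^{-1},\qquad b^kc\,b=c\,b\,c^k .
\end{equation}
Let $\varepsilon=-1$; the other case follows by exchanging $a$ and $c$. Apply these identities, or their inverses, to the bracketed subwords:
\begin{equation}\label{eq:chain}
\begin{aligned}
b^pY\equiv b^pc\,[a^{-1}b^qa]\,c^{-1}
&\to[b^pc\,b]\,a^qb^{-1}c^{-1}\\
&\to c\,b\,c^pa^qb^{-1}c^{-1}\equiv c\,b\,a^q\,[c^pb^{-1}c^{-1}]\\
&\to c\,[b\,a^qb^{-1}]\,c^{-1}b^p\\
&\to c\,a^{-1}b^qa\,c^{-1}b^p\equiv Yb^p .
\end{aligned}
\end{equation}
Thus $b^p$ commutes with $Y$.

\emph{Hardness} (the argument of \cite[\S2]{V}). Cyclically, the word has four runs of equal letters $b^{\pm1}$, each of length at least $2$. They alternate with four blocks, each made of one letter $a^{\pm1}$ and one letter $c^{\pm1}$. A word of this shape allows no deletion. It allows no braid move, since the middle letter would be a run or a block of length $1$. Commutations, cyclic permutations and inversion all preserve the shape.
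\end{proof}

\begin{remark}
The first identity in \eqref{eq:rules} is called a \emph{power braid move} in \cite{V}, and the second is a succession of $|k|$ braid moves. So \eqref{eq:chain} untangles $w_\varepsilon(p,q)$ by elementary moves and two power braid moves. The untangling in \cite[\S5]{V} uses $2|p|$ of the latter.
\end{remark}

\section{Three strands}\label{sec:three}

This section shows that Theorem~\ref{thm:hard} uses as few strands as possible. Both tools are standard: the tree-like structure of $B_3$ modulo its centre (compare the remark ending \cite[\S5]{Deh}), and the pushing of a half twist through a word (see, for example, \cite{Sab}).

\begin{theorem}\label{thm:three}
Elementary moves alone carry every trivial word in $B_3$ to the empty word.
\end{theorem}

\begin{proof}
It suffices to shorten a nonempty trivial word $w$, and we may assume that $w$ allows no deletion. A \emph{half twist} is a word $xyx$ where $\{x,y\}$ is $\{\sigma_1,\sigma_2\}$ or $\{\sigma_1^{-1},\sigma_2^{-1}\}$.

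\emph{Finding a half twist.} Map $B_3$ to the free product $\langle d,t\mid d^2=t^3=1\rangle$ by
\[
\sigma_1\mapsto td,\quad\sigma_2^{-1}\mapsto t^{-1}d,\qquad\qquad
\sigma_2\mapsto dt,\quad\sigma_1^{-1}\mapsto dt^{-1}.
\]
This is a homomorphism, since both sides of the braid relation go to $d$. Cut $w$ between any two adjacent letters whose images have $d$ on the same side. Each piece is then an alternating word in $\sigma_1,\sigma_2$ or in $\sigma_1^{-1},\sigma_2^{-1}$. In the image, the $d$'s between letters of one piece cancel, and exactly one $d$ stands at each cut. If all pieces had length $1$ or $2$, the image would be
\[
t^{e_1}d\,t^{e_2}d\cdots d\,t^{e_l},\qquad l\ge1,\quad e_i\in\{\pm1,\pm2\},
\]
possibly with a further $d$ at either end. This is a nonempty reduced word in a free product, so it is not $1$. Hence some piece has length at least $3$ and contains a half twist.

\emph{Pushing it.} Say the half twist is positive. As $w$ has exponent sum $0$, it has a negative letter, say to the right of the half twist; the other cases are symmetric. A braid move lets us spell the half twist in either of its two ways. If the next letter is a positive letter $x$, spell it $yxy$. Then $yxy\cdot x$ is the word $y\cdot xyx$, so the half twist has advanced one place. Eventually the next letter is a negative letter $x^{-1}$. We then spell the half twist $xyx$ and delete $xx^{-1}$.
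\end{proof}

\section{Moves on few strands}\label{sec:bands}

This section proves the main theorem. It concerns moves which may be arbitrarily long but have bounded width.

\begin{definition}[\cite{V}]
Let $s$ be a subword that uses only $\sigma_h^{\pm1},\dots,\sigma_{h+k-2}^{\pm1}$, for some $h$. A \emph{move on $k$ strands} substitutes for $s$ a word $s'$ in this alphabet that represents the same braid and has $|s'|\le|s|$. It is \emph{inessential} if $s'\equiv s$. A \emph{monotone untangling} by such moves is a sequence of them, mixed with commutations, cyclic permutations and inversions, that ends at the empty word.
\end{definition}

\subsection{Band braids}

Fix $m\ge1$ and put
\[
r_i=\sigma_i\sigma_{i+1}\cdots\sigma_{i+m-1},\qquad
t_j=r_{j+m}\cdots r_{j+2}\,r_{j+1}.
\]
In $t_j$, the $m$ strands in positions $j+1,\dots,j+m$ cross the next $m$ strands, and each group stays parallel. The crossings form an $m\times m$ grid, which $t_j$ lists by rows. Written backwards, $t_j$ lists the same grid by columns, so it changes only by commutations.

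Group the first $4m$ strands into four \emph{bands} of $m$ consecutive strands. The words $\ba=t_0$, $\bb=t_m$ and $\bc=t_{2m}$ act on the bands as $\sigma_1,\sigma_2,\sigma_3$ act on four strands. Define
\[
H=\ba^{-1}\bc\,\bb^2\bc^{-1}\ba,\qquad V_m=\bb^2H\,\bb^{-2}H^{-1}.
\]
This is the word $V_m$ of \cite{V}, up to commutations inside the grids $\ba^{\pm1}$, which do not affect the theorem.

\begin{theorem}\label{thm:bands}
For $m\ge1$ and $n\ge4m$, the following hold in $B_n$.
\begin{enumerate}
\item[\textup{(i)}] The word $V_m$ is trivial and has $16m^2$ letters.
\item[\textup{(ii)}] If $w$ arises from $V_m$ by commutations, cyclic permutations and inversions, then all moves on at most $2m$ strands that apply to $w$ are inessential. So these moves can never shorten $V_m$, and cannot untangle it.
\item[\textup{(iii)}] Commutations, deletions and $4m$ length-preserving moves on $2m+1$ strands untangle $V_m$.
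\end{enumerate}
\end{theorem}

In particular, there is no $k$ for which moves on $k$ strands untangle all trivial braids monotonically.

\subsection{One strand at a time: proof of parts (i) and (iii)}

\begin{lemma}\label{lem:cable}
Replace $a,b,c$ by $\ba,\bb,\bc$ in either identity of \eqref{eq:rules}. The two sides are then connected by commutations and $m$ length-preserving moves on $2m+1$ strands.
\end{lemma}

\begin{proof}
The word $\delta=r_jr_{j+m}=\sigma_j\cdots\sigma_{j+2m-1}$ satisfies $\sigma_{i+1}\delta=\delta\sigma_i$ for $j\le i\le j+2m-2$. Hence $t_j^k\delta=\delta\,t_{j-1}^k$. This gives two length-preserving moves on the $2m+1$ strands in positions $j,\dots,j+2m$:
\[
r_j^{-1}t_j^k\,r_j\ \leftrightarrow\ r_{j+m}\,t_{j-1}^k\,r_{j+m}^{-1},
\qquad\qquad
t_j^k\,r_jr_{j+m}\ \leftrightarrow\ r_jr_{j+m}\,t_{j-1}^k .
\]
Note also that $r_i$ and $r_l$ commute letter by letter when $l-i>m$.

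For the first identity, let $U_j=(r_1^{-1}\cdots r_j^{-1})(r_{2m}\cdots r_{m+j+1})$, so that $U_m=\ba^{-1}$ and $U_0=\bb$. Commutations bring $r_j^{-1}$ to the end of $U_j$. The first move then turns $U_jt_j^kU_j^{-1}$ into $U_{j-1}t_{j-1}^kU_{j-1}^{-1}$. Taking $j=m,\dots,1$ leads from $\ba^{-1}\bb^k\ba$ to $\bb\,\ba^k\bb^{-1}$.

For the second, write $\bb\bc\equiv(r_{2m}r_{3m})\cdots(r_{m+1}r_{2m+1})$. The second move, with $j=2m,\dots,m+1$, leads from $\bc^k\bb\bc$ to $\bb\bc\,\bb^k$. Writing every word backwards connects $\bc\bb\,\bc^k$ to $\bb^k\bc\bb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bands}\textup{(i)} and \textup{(iii)}]
The word $V_m$ consists of $16$ grids of $m^2$ letters. By Lemma~\ref{lem:cable}, the four substitutions \eqref{eq:chain} with $p=q=2$ turn $\bb^2H$ into $H\bb^2$, using commutations and $4m$ moves of the required kind. This carries $V_m$ to $H\bb^2\bb^{-2}H^{-1}$, which deletions erase.
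\end{proof}

\subsection{Two ribbons}

Move the first $\bb$ of $V_m$ to the end. The result is
\begin{equation}\label{eq:ribbons}
\underbrace{\bb\,\ba^{-1}\bc\,\bb}_{X_1}\ \
\underbrace{\bb\,\bc^{-1}\ba\,\bb^{-1}}_{X_2}\ \
\underbrace{\bb^{-1}\ba^{-1}\bc\,\bb^{-1}}_{X_3}\ \
\underbrace{\bb^{-1}\bc^{-1}\ba\,\bb}_{X_4}.
\end{equation}
At the start of this word, join the two left bands into one \emph{ribbon} of $2m$ strands, and the two right bands into another. Two facts can be read from \eqref{eq:ribbons} and Figure~\ref{fig:ribbons}, with indices taken modulo $4$.
\begin{itemize}
\item[(R1)] In each $X_i$ the ribbons change places. Strands of different ribbons cross once, and strands of the same ribbon do not cross.
\item[(R2)] At the junction of $X_i$ and $X_{i+1}$ stands $\bb^{2}$ or $\bb^{-2}$. So two strands, one from each of the two bands that are innermost at this junction, cross with the same sign in $X_i$ and in $X_{i+1}$.
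\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.8cm]
\foreach \x in {0,3,6,9,12}{\draw[gray,dashed] (\x,0.6)--(\x,4.4);}
\begin{scope}[line width=2pt,rounded corners=4pt]
\draw[blue!70!black] (0,1)--(1,1)--(3,3)--(5,1)--(7,1)--(9,3)--(11,1)--(12,1);
\draw[blue!70!black] (0,2)--(2,4)--(4,4)--(6,2)--(8,4)--(10,4)--(12,2);
\draw[orange] (0,3)--(2,1)--(4,1)--(6,3)--(8,1)--(10,1)--(12,3);
\draw[orange] (0,4)--(1,4)--(3,2)--(5,4)--(7,4)--(9,2)--(11,4)--(12,4);
\end{scope}
\foreach \x/\y in {0.5/2.5,1.5/3.5,2.5/2.5,3.5/2.5,4.5/1.5,7.5/3.5,10.5/1.5,11.5/2.5}
 {\node[circle,draw,fill=white,inner sep=0.5pt] at (\x,\y) {\scriptsize$+$};}
\foreach \x/\y in {1.5/1.5,4.5/3.5,5.5/2.5,6.5/2.5,7.5/1.5,8.5/2.5,9.5/2.5,10.5/3.5}
 {\node[circle,draw,fill=white,inner sep=0.5pt] at (\x,\y) {\scriptsize$-$};}
\foreach \x/\k in {1.5/1,4.5/2,7.5/3,10.5/4}{\node at (\x,0.4) {$X_{\k}$};}
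\end{tikzpicture}
\caption{The word \eqref{eq:ribbons}, with positions numbered upwards. Each curve is a band and each colour is a ribbon. A circle stands for $m^2$ crossings of the indicated sign, and the dashed lines are the junctions.}
\label{fig:ribbons}
\end{figure}

Let $w$ arise from $V_m$ by commutations and cyclic permutations. Let $s$ be a subword of $w$, regarded as a braid on a set $\Sigma$ of at most $2m$ adjacent strands. If $n>4m$, then $\Sigma$ may include strands outside the ribbons; these have no crossings in $s$.

When \eqref{eq:ribbons} is closed up, each strand becomes a circle of its own. Commutations and cyclic permutations preserve the cyclic sequence of crossings along each circle. Therefore:
\begin{itemize}
\item[(R3)] The crossings of $s$ on any one strand, in their order, form an interval of its cyclic sequence of crossings in \eqref{eq:ribbons}.
\end{itemize}

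At each of its crossings a strand steps either right (to a higher position) or left. Call a pair of strands \emph{mixed} if it has crossings of both signs in $s$. For a set $T$ of strands, $s|_T$ is the word left when all other strands are erased. Words representing the same braid have restrictions representing the same braid.

\begin{lemma}\label{lem:mixed}
\begin{enumerate}
\item[\textup{(a)}] Each strand changes direction at most once in $s$. Hence two strands cross at most twice in $s$.
\item[\textup{(b)}] Suppose there is a mixed pair. Then $\Sigma$ contains exactly one whole band $G$. Every mixed pair can be written $\{x,y\}$, with $y\notin G$ in the ribbon of $G$, so that for all $g\in G$
\[
s|_{\{x,y,g\}}=\alpha^{e}\beta^{2f}\alpha^{-e},\qquad\{\alpha,\beta\}=\{\sigma_1,\sigma_2\},\quad e,f\in\{1,-1\}.
\]
Here $x$ crosses $y,g,g,y$ in this order, and $y$ starts between $x$ and $g$.
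\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (R1) and (R3), a strand crosses the whole of the other ribbon between two changes of direction. That requires $2m+1$ strands. The second claim follows because successive crossings with the same strand are made in opposite directions.

(b) By (R1) and (R3), the two crossings of a mixed pair lie in successive factors $X_i$, $X_{i+1}$. Consider the four bands at this junction. By (R2), one strand $y$ of the pair lies in an outer band. Let $G$ be the inner band of the same ribbon, and let $x$ be the other strand of the pair.

Between its two crossings with $y$, the strand $x$ goes across $G$ and back. By (R3) these crossings belong to $s$, so $G\subseteq\Sigma$. Now $\Sigma$ meets at least three bands and has at most $2m$ strands, so it contains no second whole band. In particular $G$ is the same for all mixed pairs.

If $x$ also lay in an outer band, the same reasoning would put the other inner band in $\Sigma$. So $x$ lies in an inner band, and by (R2) its two crossings with any $g\in G$ have equal signs. By (a) and (R1), there are no further crossings among $x,y,g$ in $s$.
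\end{proof}

\subsection{Proof of Theorem~\ref{thm:bands}(ii)}

Inverting all words carries moves to moves and commutations to commutations, so inversions can be ignored. Take $w$, $s$ and $\Sigma$ as above. Let $s'$ be a word on $\Sigma$ that represents the same braid as $s$ and has $|s'|\le|s|$. We prove $s'\equiv s$ by induction on $|s|$, the empty case being clear.

\paragraph{Step 1: each pair of strands crosses equally often in $s$ and in $s'$.}
The sum $\lambda(x,y)$ of the signs of the crossings of $x$ and $y$ is the same in both words. A pair that is not mixed crosses exactly $|\lambda(x,y)|$ times in $s$, and so at least as often in $s'$. A mixed pair crosses twice in $s$ and an even number of times in $s'$. Thus a pair can have fewer crossings in $s'$ only if it is mixed and does not cross in $s'$ at all. Call such a pair \emph{lost}.

Suppose that $\{x,y\}$ is lost, with the notation of Lemma~\ref{lem:mixed}(b), and let $g\in G$. The strands $x$ and $g$ cross in $s'$, since $\lambda(x,g)=\pm2$. The strand $y$ starts between them and never crosses $x$ in $s'$, so it crosses $g$. In $s$ it does not cross $g$; hence $\lambda(y,g)=0$, and $y$ crosses $g$ at least twice in $s'$.

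So $y$ gains at least $2m$ crossings with $G$. It loses at most $2(m-1)$ crossings, since its partners in lost pairs lie in $\Sigma\setminus(G\cup\{y\})$. Summing over the strands that occur as $y$ in a lost pair accounts for every loss and counts no gain twice. This gives $|s'|>|s|$, a contradiction.

Hence no pair has fewer crossings in $s'$. As $|s'|\le|s|$, no pair has more.

\paragraph{Step 2: the two words begin alike, up to commutations.}
Let $s$ begin with $\sigma_i^{e}$, a crossing of the strands $u$ and $v$ that start in positions $i$ and $i+1$. By Step~1 they also cross in $s'$.

\emph{The position.} Suppose that the first strand which $u$ crosses in $s'$ is $z\ne v$. By Step~1 and (R1), $z$ and $v$ lie in one ribbon and do not cross in $s'$. So $z$ starts to the left of $u$, since otherwise $v$ would be in the way. Having crossed $z$, the strand $u$ must cross it again to reach $v$. By Step~1, $u$ then crosses $z$ twice in $s$ as well. But then, in $s$, it steps right across $v$, later left across $z$, and later right across $z$. This contradicts Lemma~\ref{lem:mixed}(a).

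So $u$ first crosses $v$ in $s'$, and by symmetry $v$ first crosses $u$. No earlier letter of $s'$ touches position $i$ or $i+1$. After commutations we may therefore assume that $s'$ begins with a letter $\sigma_i^{e'}$.

\emph{The sign.} If $\{u,v\}$ is not mixed, its crossings in $s$ all have sign $e$. Its crossings in $s'$ have the same number and the same sum, so $e'=e$.

If the pair is mixed, write it as $\{x,y\}$ as in Lemma~\ref{lem:mixed}(b), and pick $g\in G$. In $s'$ the strand $x$ crosses each of $y$ and $g$ twice, while $y$ starts between $x$ and $g$ and never crosses $g$. The only possible order along $x$ is $y,g,g,y$. As $\lambda(x,y)=0$ and $\lambda(x,g)=2f$, restricting both words to $\{x,y,g\}$ gives
\[
\alpha^{e}\beta^{2f}\alpha^{-e}=\alpha^{e'}\beta^{2f}\alpha^{-e'}\quad\text{in }B_3 .
\]
If $e'=-e$, this says that $\sigma_1^2$ and $\sigma_2^2$ commute. They do not, as one checks in the representation
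$\sigma_1\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\sigma_2\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
So again $e'=e$.

\medskip
Remove the common first letter from $s$ and $s'$. What remains of $s$ is a shorter subword of $w$ on the same strands, so induction gives $s'\equiv s$. Thus moves on at most $2m$ strands never lead out of the set of words obtained from $V_m$ by commutations, cyclic permutations and inversions. All these words have length $16m^2$. \qed

\section{Conclusion and open questions}

The bound $2m$ has two simple effects. No strand has room to cross a whole ribbon. And a strand that avoids crossings by going round a band pays at least $2m$ crossings to save at most $2m-2$.

We have not revisited the computer searches of \cite{V}, which show, among other things, that $16$ is the least length of a hard word in $B_4$. Nor do we settle the question, asked there, of the least $k=\kappa(n)$ for which moves on $k$ strands untangle all trivial words in $B_n$ monotonically. Theorem~\ref{thm:bands} gives $\kappa(n)\ge2\lfloor n/4\rfloor+1$. Can other patterns of signs on two ribbons give a better bound?

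\section{AI Declaration}

This article was written by the AI system Claude. None of its proofs relies on a computer calculation.

\end{document}
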